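\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\OO{{\mathcal O}}
\def\Q{\mathbb Q}
\def\hn{\mathop{\rm HN}\nolimits}
\def\spec{\mathop{\rm Spec}\nolimits}
\def\mumax{\mu_{\max}}
\let\hra\hookrightarrow
\let\ov\overline

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\stm{\refstepcounter{theorem}\paragraph{\thetheorem}}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\defin{\refstepcounter{theorem}\paragraph{Definition \thetheorem}}

\begin{document}

\centerline{\Large\bf Schematic Harder-Narasimhan stratification for}

\centerline{\Large\bf principal bundles via maximal line subsheaves}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a connected split reductive group in characteristic zero.
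Gurjar and Nitsure showed that relative canonical reductions stratify the
stack of $G$-bundles on a smooth projective family by locally closed
substacks. We give a short proof, which is the same in all dimensions.
Where the Harder-Narasimhan type is at most $\tau$, a relative canonical
reduction of type $\tau$ is just a flat family of line subsheaves of a
prescribed degree in one associated vector bundle. A single slope inequality
forces both its uniqueness and the equations of the flag variety. Each
stratum is therefore a union of connected components of a Quot scheme.
\end{abstract}

\centerline{2020 Math. Subj. Class. : 14D20, 14D23, 14J60.}

\section{Introduction}

Fix a field $k$ of characteristic zero and a connected split reductive
$k$-group $G$, with a split maximal torus $H$, a Borel subgroup $B\supset H$,
and closed positive Weyl chamber $\ov{C}\subset \Q\otimes X_*(H)$.
Throughout, $S$ is a noetherian $k$-scheme, and $X\to S$ is smooth and
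projective, with geometrically connected fibers of positive dimension.
Degrees are measured by a fixed relatively very ample line bundle.
If $E$ is a principal $G$-bundle on $X$, then each $E_s=E|X_s$ has a canonical
reduction to a standard parabolic. It is defined on a big open subset of
$X_s$, meaning one whose complement has codimension at least $2$. Its type is
the Harder-Narasimhan type $\hn(E_s)\in\ov{C}$ (see section 3).

The relative notion is due to Gurjar and Nitsure [Gu-Ni 2]. For a standard
parabolic $P$, put $V_P=\Gamma(G/P,\omega_{G/P}^{-1})^{\vee}$, so that $G/P$
is embedded in the space ${\bf P}(V_P)$ of lines in $V_P$. Let $T$ be any
$S$-scheme. A {\bf relative canonical reduction of type $\tau$} of a
$G$-bundle $E$ on $X_T$ consists of a line bundle $L$ on $X_T$ and an
injective homomorphism $f:L\to E(V_P)$, subject to three conditions.

(i) The open set $U$ on which $f$ has rank $1$ is big in each fiber $X_t$.

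(ii) The resulting section $U\to {\bf P}(E(V_P))$ factors through the closed
subscheme $E/P$.

(iii) For each $t\in T$, this section restricts to the canonical reduction of
$E_t$, and $\hn(E_t)=\tau$.

Let $Bun_{X/S}(G)$ be the stack of $G$-bundles on $X/S$, and let
$Bun^{\le\tau}_{X/S}(G)$ consist of the families all of whose fibers have type
$\le\tau$. The triples $(E,L,f)$ as above form an $S$-groupoid
$Bun^{\tau}_{X/S}(G)$. We reprove the following main results of [Gu-Ni 2].

\begin{theorem}\label{stack theorem}
For each $\tau\in\ov{C}$, the substack $Bun^{\le\tau}_{X/S}(G)$ is open in
$Bun_{X/S}(G)$, and forgetting $(L,f)$ defines a closed embedding of Artin
stacks
$$Bun^{\tau}_{X/S}(G)\hra Bun^{\le\tau}_{X/S}(G).$$
The locally closed substacks $Bun^{\tau}_{X/S}(G)$ stratify $Bun_{X/S}(G)$.
\end{theorem}

For a single family, the statement reads as follows.

\begin{theorem}\label{scheme theorem}
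Let $E$ be a principal $G$-bundle on $X$, and let $\tau\in\ov{C}$. The set
$S^{\le\tau}(E)=\{s\,|\,\hn(E_s)\le\tau\}$ is open in $S$. It has a closed
subscheme $S^{\tau}(E)$ such that an arbitrary morphism $T\to S$ factors
through $S^{\tau}(E)$ exactly when $E_T$ has a relative canonical reduction
of type $\tau$. Such a reduction is unique up to a unique isomorphism.
The points of $S^{\tau}(E)$ are the $s$ with $\hn(E_s)=\tau$, and its closure
lies in $\bigcup_{\gamma\ge\tau}S^{\gamma}(E)$.
\end{theorem}

\begin{corollary}\label{reduced}
If $S$ is reduced and all the $E_s$ have the same type, then $E$ has a
relative canonical reduction over $S$.
\end{corollary}

We recall the earlier work. For vector bundles, the types and their
semicontinuity go back to Harder and Narasimhan [H-N] and Shatz [Sh].
Canonical reductions are due to Ramanathan [Ram], Atiyah and Bott [A-B] and
Behrend [Be 2]; see [A-A-B] and [La] for higher dimensions. Nitsure [Ni]
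constructed schematic strata for coherent sheaves and Gieseker semistability.
For principal bundles on curves, the strata are treated in [Be 1], [Gu-Ni 1]
and [Sch].

Gurjar and Nitsure have given two proofs of the above theorems. The one in
[Gu-Ni 2] starts from the case of curves and goes by induction on dimension.
It restricts to a hypersurface by the Mehta-Ramanathan theorem, and lifts
back using Picard schemes and a flattening stratification. The improved proof
in [Gu-Ni 3] constructs a scheme of relative reductions from Grothendieck's
Q-sheaves. It establishes openness of semistability for rationally defined
families of principal bundles, semicontinuity of the type, and a valuative
criterion for reductions. This gives a finite radicial morphism, which is a
closed embedding when Behrend's conjecture holds, as it does in
characteristic zero.

The proof below never constructs a scheme of parabolic reductions, and never
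considers a family of Levi bundles. The type $\tau$ determines $P$ and a
number $d$. We show that over $S^{\le\tau}(E)$, {\it any fiberwise non-zero
map from a line bundle of degree $d$ to $E(V_P)$ satisfies {\rm (i), (ii)}
and {\rm (iii)}, and is unique} (Proposition \ref{key}). Indeed, uniqueness
and (ii) both come down to the vanishing of maps from line bundles to vector
bundles of smaller maximal slope. Hence the stratum is already present as an
open and closed part of the Quot scheme of $E(V_P)$.

Several ingredients are borrowed. The idea of realizing a stratum by a Quot
scheme which embeds in the base is from [Ni]. The slope formula of
Proposition \ref{slope formula} is a known consequence of the
Ramanan-Ramanathan theorem (compare [A-B], section 10, and [La], section 3).
On curves, Schieder [Sch] uses this Tannakian description of the canonical
reduction to prove its uniqueness in families, and constructs the strata from
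Drinfeld's compactification, where the Pl\"ucker equations are part of the
definition. Testing semicontinuity on representations is familiar from
[Ra-Ri]. What we add is that the equations need not be imposed, even over a
non-reduced base.

\rem Apart from the algebraicity of $Bun_{X/S}(G)$, we quote only two results
about principal bundles, \ref{existence} and \ref{RR}. Both concern a single
bundle over a field. The second needs characteristic zero, so the method does
not give the extensions to positive characteristic indicated in [Gu-Ni 2] and
proved in [Gu-Ni 3].

\medskip

Section 2 deals with line subsheaves of a family of vector bundles. Section 3
computes the maximal slope of an associated bundle over a field. Section 4
combines the two to prove the theorems.

\section{Line subsheaves of maximal slope}

For a vector bundle $F$ on a polarized smooth projective variety,
$\mumax(F)$ denotes the largest slope of a non-zero coherent subsheaf, with
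$\mumax(0)=-\infty$. It is attained by a saturated subsheaf, that is, one with
torsion-free quotient, and it does not change under extension of the base
field ([Hu-Le], sections 1.3 and 1.6). We use four standard facts.

\stm\label{quot} {\bf Quot schemes.}
Let $F$ be a vector bundle on $X$. The subsheaves $N\subset F_T$ with
finitely presented $T$-flat quotient are the $T$-points of a scheme
$Q=Quot_{F/X/S}$, a disjoint union of proper $S$-schemes ([Gr], section 3;
[A-K], Theorem 2.6). The rank and degree of $N_q$ are locally constant in
$q\in Q$. For any $c\in\Q$, the points $q$ for which $N_q$ is non-zero,
saturated and of slope $\ge c$ lie in finitely many connected components.
This is Grothendieck's lemma ([Gr], Lemme 2.5; [Hu-Le], Lemma 1.7.9).

\stm\label{flat} {\bf Flatness.}
Let $u:M'\to M$ be a map of finitely presented sheaves on $X_T$, with $M$ flat
over $T$. If every $u_t$ is injective, then $u$ is injective with $T$-flat
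cokernel ([EGA] IV, 11.3.7). If $T$ is locally noetherian and $M_t$ is
invertible, then $M$ is invertible near $X_t$ ([Hu-Le], Lemma 2.1.7).

\stm\label{reflexive} {\bf Saturated subsheaves.}
On a regular integral noetherian scheme, a saturated subsheaf of rank $1$ in a
vector bundle is invertible ([Ha 2], Propositions 1.1 and 1.9).

\stm\label{vanishing} {\bf Sections.}
If $M$ is a vector bundle on $X$ and $H^0(X_s,M_s)=0$ for all $s\in S$, then
$H^0(X,M)=0$ ([Ha 1], III.12.11, and Nakayama's lemma).

\defin\label{d-line}
Let $F$ be a vector bundle on $X$, and let $d\in\Q$. A {\bf $d$-line} of $F$
over an $S$-scheme $T$ is a line bundle $L$ on $X_T$ with a map $f:L\to F_T$,
such that $\deg L_t=d$ and $f_t\ne 0$ for all $t\in T$.

Each $f_t$ is injective because $X_t$ is integral. By \ref{flat}, $f$ is then
injective with $T$-flat cokernel. So a $d$-line is determined up to a unique
isomorphism by its image, which is a $T$-point of $Q$. We identify it with
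this image.

\begin{proposition}\label{lines}
Let $F$ be a vector bundle on $X$, and let $d\in\Q$.

(1) The set $\{s\in S\,|\,\mumax(F_s)\le d\}$ is open.

\noindent Suppose that this set is all of $S$. Then the following hold.

(2) If $(L,f)$ is a $d$-line, then each $f_t$ has rank $1$ on a big open set,
and $L_t$ is saturated in $F_t$.

(3) The functor of $d$-lines is represented by an open and closed subscheme
$R\subset Q$, which is proper over $S$.

(4) Two $d$-lines $(L,f)$ and $(L',f')$ over $S$ are equal if the map
$f\wedge f':L\otimes L'\to\bigwedge^2F$ is zero.
\end{proposition}

{\it Proof.}
(1) We argue as in [Hu-Le], Proposition 2.3.1. The complement is the union of
the images of those components of $Q$ which contain a saturated subsheaf of
slope $>d$. By \ref{quot}, these components are proper and finite in number.

(2) If $D\ne0$ is an effective divisor on $X_t$, then $f_t$ cannot extend to
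$L_t(D)$, whose degree exceeds $d$. So $f_t$ vanishes along no divisor. The
saturation of $L_t$ is invertible by \ref{reflexive}, so it equals $L_t$ for
the same reason.

(3) The universal subsheaf $N$ is flat over $Q$. By \ref{flat} and the
properness of $X_Q\to Q$, the points $q$ where $N_q$ is invertible of degree
$d$ form an open subscheme $R$, which represents the functor. By (2) and
\ref{quot}, $R$ lies in finitely many components of $Q$. It therefore suffices
to show that $R$ is stable under specialization.

Let $A$ be a discrete valuation ring, and let $\spec A\to Q$ send the generic
point into $R$. The scheme $X_A$ is regular and integral. The sheaf $F_A/N_A$
is flat over $A$, and its generic fiber is torsion-free by (2), so it is
torsion-free. By \ref{reflexive}, $N_A$ is invertible. Hence the closed point
also maps into $R$.

(4) Wedging with $f$ defines a map $u:F/L\to L^{-1}\otimes\bigwedge^2F$. Each
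$u_s$ is injective where $f_s$ has rank $1$, and its source is torsion-free by
(2). So each $u_s$ is injective, and $u$ is injective by \ref{flat}. Thus
$f\wedge f'=0$ gives $L'\subset L$, and by symmetry $L'=L$.
\hfill$\square$

\rem The degree alone does not bound a family of line bundles. On
${\mathbb P}^1\times{\mathbb P}^1$ polarized by $\OO(1,1)$, all the
$\OO(a,-a)$ have degree $0$, so the degree $0$ part of the Picard scheme is
not of finite type. The finiteness in (3) comes from the embedding in $F$.

\section{Canonical reductions and associated bundles}

\subsection{Weights and the partial order}

Let $\Delta$ be the set of simple roots. The relation $\nu\le\tau$ means that
$\tau-\nu$ is a non-negative rational combination of simple coroots. Choose a
finite set $\Omega\subset X^*(H)$ of dominant weights, consisting of a
positive multiple of each fundamental weight, a basis of $X^*(G)$, and the
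negatives of this basis. Then
\begin{equation}\label{order}
\nu\le\tau \iff
\langle\chi,\nu\rangle\le\langle\chi,\tau\rangle
\mbox{ for all }\chi\in\Omega .
\end{equation}

\stm\label{data} {\bf The data attached to a type.}
For $\tau\in\ov{C}$, put $I=\{\alpha\in\Delta\,|\,\langle\alpha,\tau\rangle=0\}$,
and let $P=P_\tau$ be the standard parabolic whose Levi quotient has simple
roots $I$. The roots of $P$ are the roots $\beta$ with
$\langle\beta,\tau\rangle\ge0$. The representation $V=V_P$ is irreducible.
Its highest weight $\lambda$ is the sum of the roots of the unipotent radical
of $P$, and $\langle\lambda,\alpha^\vee\rangle$ is zero for $\alpha\in I$ and
positive for $\alpha\in\Delta-I$. A highest weight vector $v$ spans a
$P$-stable line, and $G/P\hra{\bf P}(V)$ is the orbit of this line. We put
$$d=\langle\lambda,\tau\rangle .$$

\begin{lemma}\label{weights}
(1) Every weight $\chi$ of $V/kv$ satisfies $\langle\chi,\tau\rangle<d$.

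(2) If $\nu\in\ov{C}$ satisfies $\nu\le\tau$ and
$\langle\lambda,\nu\rangle\ge d$, then $\nu=\tau$.
\end{lemma}

{\it Proof.}
(1) By the Poincar\'e-Birkhoff-Witt theorem, $V$ is spanned by $v$ and the
vectors obtained from $v$ by applying one or more root vectors outside
${\rm Lie}(P)$. The corresponding roots pair negatively with $\tau$.

(2) Write $\delta=\tau-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with
$c_\alpha\ge0$. Since $\langle\lambda,\delta\rangle\le0$, we have $c_\alpha=0$
for $\alpha\notin I$. For $\alpha\in I$ we have
$\langle\alpha,\delta\rangle=-\langle\alpha,\nu\rangle\le0$. Take a positive
definite inner product invariant under the Weyl group. Then
$(\alpha^\vee,\delta)$ has the sign of $\langle\alpha,\delta\rangle$, so
$(\delta,\delta)=\sum_{\alpha\in I}c_\alpha(\alpha^\vee,\delta)\le0$.
Hence $\delta=0$. \hfill$\square$

\subsection{The maximal slope of an associated bundle}

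Let $Y$ be a polarized smooth projective geometrically connected variety over
a field $K\supset k$, and let $E$ be a $G$-bundle on $Y$. Let $E_P$ be a
reduction of $E$, over a big open set, to a standard parabolic $P$ with Levi
quotient $M$. Its {\bf type} is the element $\nu\in\Q\otimes X_*(H)$ which
pairs to zero with the roots of $M$ and satisfies
$\langle\chi,\nu\rangle=\deg E_P(\chi)$ for each character $\chi$ of $P$.
The reduction is {\bf canonical} if the induced $M$-bundle is semistable and
$\langle\alpha,\nu\rangle>0$ for each simple root $\alpha$ outside $M$.
In that case $\nu\in\ov{C}$ and $P=P_\nu$.

(In [Gu-Ni 2], positivity is required instead on the non-trivial characters of
$P$ which are non-negative combinations of simple roots. This is the same
condition. Each such character involves a simple root outside $M$. Conversely,
the sum of the orbit of $\alpha$ under the Weyl group of $M$ is such a
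character, and its pairing with $\nu$ is a positive multiple of
$\langle\alpha,\nu\rangle$.)

\stm\label{existence} {\bf Canonical reduction over a field.}
The canonical reduction exists, is unique up to shrinking the big open set,
and commutes with extension of $K$. Its type is $\hn(E)$. See [Be 2],
Theorem 7.3, for curves, and [A-A-B], [La], section 2, or [Gu-Ni 3],
sections 1 and 4, in higher dimensions. These facts are already needed to
define $Bun^\tau_{X/S}(G)$.

\stm\label{RR} {\bf The Ramanan-Ramanathan theorem.}
Let $K$ be algebraically closed of characteristic zero, let $M$ be a connected
reductive group, and let $E_M$ be a semistable $M$-bundle on a big open subset
of $Y$. If the connected center of $M$ acts by scalars on a representation
$W$, then the vector bundle $E_M(W)$ is slope semistable ([R-R], Theorem 3.18;
see also [La], Theorem 2.7).

\begin{proposition}\label{slope formula}
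{\bf (Slope formula.)}
For any finite dimensional representation $W$ of $G$,
$$\mumax(E(W))=\max\{\langle\chi,\hn(E)\rangle\,|\,\chi\mbox{ a weight of }W\}.$$
In particular, if $V_\chi$ is irreducible with highest weight $\chi$, then
$\mumax(E(V_\chi))=\langle\chi,\hn(E)\rangle$.
\end{proposition}

{\it Proof.}
We may take $K$ algebraically closed and $W\ne0$. Slopes can be computed on
the big open set where the canonical reduction $E_P$ is defined. Put
$\nu=\hn(E)$, and let $m$ be the maximum on the right.

A composition factor $W'$ of the $P$-module $W$ is an irreducible $M$-module.
Its weights differ by combinations of roots of $M$, so they all have the same
pairing $c\le m$ with $\nu$. Their sum is the character $\det W'$ of $P$, so
$E_P(W')$ has slope $c$. It is semistable by \ref{RR}. Thus $E(W)$ is filtered
with semistable quotients of slope $\le m$, and $\mumax(E(W))\le m$.

The roots of $P$ pair non-negatively with $\nu$. So the weight spaces with
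$\langle\chi,\nu\rangle=m$ span a $P$-submodule of $W$, which gives a
subbundle of slope $m$. The last assertion follows because $\nu$ is dominant.
\hfill$\square$

\stm\label{canonical line} {\bf The line of the canonical reduction.}
Suppose that $\hn(E)=\tau$, and use the notation of \ref{data}. As a section
of ${\bf P}(E(V))$, the canonical reduction is the line subbundle $E_P(kv)$,
of degree $\langle\lambda,\tau\rangle=d$. Its extension to a saturated
subsheaf of $E(V)$ on $Y$ is invertible by \ref{reflexive}, and so is a
$d$-line over $\spec K$.

\section{Proofs of the main results}

Let $E$ be a principal $G$-bundle on $X$. Fix $\tau\in\ov{C}$, let
$P,V,v,\lambda,d$ be as in \ref{data}, and put $F=E(V)$.

\begin{proposition}\label{semicontinuity}
{\bf (Semicontinuity.)}
The set $S^{\le\tau}(E)$ is open in $S$, and $\mumax(F_s)\le d$ at each of its
points.
\end{proposition}

{\it Proof.}
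By (\ref{order}) and Proposition \ref{slope formula}, this set is defined by
the finitely many conditions
$\mumax(E_s(V_\chi))\le\langle\chi,\tau\rangle$ for $\chi\in\Omega$. Each is
open by Proposition \ref{lines}(1). As $\lambda$ is dominant, on this set we
have $\mumax(F_s)=\langle\lambda,\hn(E_s)\rangle\le d$. \hfill$\square$

\begin{proposition}\label{key}
{\bf (Every $d$-line is canonical.)}
Suppose that $\hn(E_s)\le\tau$ for all $s\in S$, and let $(L,f)$ be a $d$-line
of $F$ over $S$. Then

(1) $\hn(E_s)=\tau$ for all $s\in S$,

(2) $(L,f)$ is the only $d$-line of $F$ over $S$, and

(3) $(L,f)$ is a relative canonical reduction of type $\tau$.
\end{proposition}

{\it Proof.}
(1) We have $d=\deg L_s\le\mumax(F_s)=\langle\lambda,\hn(E_s)\rangle$, so
Lemma \ref{weights}(2) applies.

The other two parts rest on the following assertion.

\medskip

$(*)$ {\it Let $q:V^{\otimes n}\to W$ be a map of $G$-modules with
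$q(v^{\otimes n})=0$. For any $d$-lines $L_1,\ldots,L_n$ of $F$ over $S$, the
composite
$$L_1\otimes\cdots\otimes L_n\to F^{\otimes n}\to E(W)$$
is zero.}

\medskip

To prove it, replace $W$ by the image of $q$. Every weight of $W$ is then a
weight of $V^{\otimes n}/kv^{\otimes n}$, so its pairing with $\tau$ is less
than $nd$ by Lemma \ref{weights}(1). By part (1) and Proposition
\ref{slope formula},
$$\mumax(E_s(W))<nd=\deg\,(L_1\otimes\cdots\otimes L_n)_s
\quad\mbox{for all }s\in S.$$
Hence $(L_1\otimes\cdots\otimes L_n)^{-1}\otimes E(W)$ has no non-zero section
on any fiber. By \ref{vanishing} it has none on $X$, which proves $(*)$.

(2) Let $(L',f')$ be another $d$-line. Applying $(*)$ to
$V\otimes V\to\bigwedge^2V$ gives $f\wedge f'=0$. So $L'=L$ by Proposition
\ref{lines}(4).

(3) Condition (i) holds by Proposition \ref{lines}(2). For (ii), let $J_n$ be
the $G$-module of forms of degree $n\ge1$ on $V$ which vanish on $G/P$.
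Viewing forms as symmetric multilinear forms, we get a $G$-linear map
$$q:V^{\otimes n}\to J_n^{\vee},\qquad q(x^{\otimes n})(\varphi)=\varphi(x).$$
It kills $v^{\otimes n}$, since $[v]\in G/P$. Apply $(*)$ with every $L_i$
equal to $L$. On an \'etale cover of $X$ which trivializes $E$ and $L$, the
map $f$ is a $V$-valued function, and $(*)$ says that $\varphi(f)$ is the zero
section of the structure sheaf for every $n$ and every $\varphi\in J_n$. The
$J_n$ make up the homogeneous ideal of $G/P$, so this is condition (ii).

Finally, part (2) applied over $\spec\kappa(s)$ shows that $L_s$ is the
$d$-line of \ref{canonical line}. This is condition (iii). \hfill$\square$

\bigskip

{\bf Proof of Theorem \ref{scheme theorem}.}
The set $S'=S^{\le\tau}(E)$ is open by Proposition \ref{semicontinuity}, and
over it $\mumax(F_s)\le d$. Let $R\to S'$ be the proper scheme of $d$-lines
given by Proposition \ref{lines}(3). By Proposition \ref{key}(2), applied over
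the noetherian base $R\times_{S'}R$, the two projections to $R$ are equal. So
$R\to S'$ is a proper monomorphism, and hence a closed embedding ([EGA] IV,
18.12.6). We define
$$S^{\tau}(E)=R.$$

By Proposition \ref{key}(3), the universal $d$-line over $R$ is a relative
canonical reduction of type $\tau$. So is its pullback under any $T\to R$,
since $d$-lines are injective and (i), (ii), (iii) are stable under base
change. Conversely, suppose that $E_T$ has a relative canonical reduction of
type $\tau$. Then $T$ maps into $S'$, and the reduction is a $d$-line by
\ref{canonical line}. It is therefore the pullback of the universal $d$-line
under an $S$-morphism $T\to R$. There is at most one such morphism. This
proves both the universal property and the uniqueness.

By Proposition \ref{key}(1) and \ref{canonical line}, the points of $R$ are
the $s$ with $\hn(E_s)=\tau$. If a point of type $\gamma$ lies in the closure
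of $R$, then its open neighbourhood $S^{\le\gamma}(E)$ meets $R$, and so
$\tau\le\gamma$. \hfill$\square$

\bigskip

{\bf Proof of Corollary \ref{reduced}.}
If $\tau$ is the common type, then $S^\tau(E)$ is a closed subscheme
containing every point of the reduced scheme $S$. So it equals $S$.
\hfill$\square$

\bigskip

{\bf Proof of Theorem \ref{stack theorem}.}
The stack $Bun_{X/S}(G)$ is algebraic and locally of finite presentation over
$S$ ([H-R], Theorem 1.2, for maps from $X$ to $BG$). So a $G$-bundle on $X_T$
is, locally on $T$, the pullback of a bundle $E_0$ on $X_{T_0}$, where $T_0$
is of finite type over $S$. Apply Theorem \ref{scheme theorem} to $E_0$. Its
uniqueness assertion shows that the forgetful morphism is fully faithful, and
that reductions given locally on $T$ glue. The fiber products of $T$ with
$Bun^{\le\tau}_{X/S}(G)$ and $Bun^{\tau}_{X/S}(G)$ over $Bun_{X/S}(G)$ are
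then represented, locally on $T$, by the inverse images of
$T_0^{\le\tau}(E_0)$ and $T_0^{\tau}(E_0)$. The first is open in $T$, and the
second is closed in the first.

Thus $Bun^{\tau}_{X/S}(G)$ is a closed substack of the open substack
$Bun^{\le\tau}_{X/S}(G)$, and in particular it is algebraic. Each point of
$Bun_{X/S}(G)$ lies in exactly one of these strata, namely the one indexed by
its type. \hfill$\square$

\bigskip

\bigskip

\parskip=2pt

{\large\bf References}

\bigskip

[A-K] Altman, A. and Kleiman, S. : Compactifying the Picard scheme.
Adv. Math. 35 (1980), 50-112.

[A-A-B] Anchouche, B., Azad, H. and Biswas, I. : Harder-Narasimhan reduction
for principal bundles over a compact K\"ahler manifold.
Math. Ann. 323 (2002), 693-712.

[A-B] Atiyah, M. F. and Bott, R. : The Yang-Mills equations over Riemann
surfaces. Philos. Trans. Roy. Soc. London A 308 (1983), 523-615.

[Be 1] Behrend, K. : The Lefschetz trace formula for the moduli stack of
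principal bundles. PhD thesis, Berkeley.

[Be 2] Behrend, K. : Semi-stability of reductive group schemes over curves.
Math. Ann. 301 (1995), 281-305.

[EGA] Grothendieck, A. and Dieudonn\'e, J. :
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique} IV.
Publ. Math. IHES 20, 24, 28, 32 (1964-1967).

[Gr] Grothendieck, A. : Techniques de construction et th\'eor\`emes
d'existence en g\'eom\'etrie alg\'ebrique IV : les sch\'emas de Hilbert.
S\'eminaire Bourbaki, expos\'e 221 (1960/61).

[Gu-Ni 1] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan
stratification for families of principal bundles and $\Lambda$-modules.
Proc. Indian Acad. Sci. (Math. Sci.) 124 (2014), 315-332.

[Gu-Ni 2] Gurjar, S. and Nitsure, N. : Schematic Harder-Narasimhan
stratification for families of principal bundles in higher dimensions.
arXiv:1505.02236.

[Gu-Ni 3] Gurjar, S. and Nitsure, N. : Harder-Narasimhan stacks for principal
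bundles in higher dimensions and arbitrary characteristics. arXiv:1605.08997.

[H-R] Hall, J. and Rydh, D. : Coherent Tannaka duality and algebraicity of
Hom-stacks. Algebra Number Theory 13 (2019), 1633-1675.

[H-N] Harder, G. and Narasimhan, M. S. : On the cohomology groups of moduli
spaces of vector bundles on curves. Math. Ann. 212 (1974/75), 215-248.

[Ha 1] Hartshorne, R. : {\it Algebraic Geometry}. Springer (1977).

[Ha 2] Hartshorne, R. : Stable reflexive sheaves.
Math. Ann. 254 (1980), 121-176.

[Hu-Le] Huybrechts, D. and Lehn, M. : {\it The Geometry of Moduli Spaces of
Sheaves}. Second edition, Cambridge Univ. Press (2010).

[La] Langer, A. : Semistable principal $G$-bundles in positive characteristic.
Duke Math. J. 128 (2005), 511-540. arXiv:math/0312260.

[Ni] Nitsure, N. : Schematic Harder-Narasimhan stratification.
Internat. J. Math. 22 (2011), 1365-1373.

[R-R] Ramanan, S. and Ramanathan, A. : Some remarks on the instability flag.
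T\^ohoku Math. J. 36 (1984), 269-291.

[Ram] Ramanathan, A. : Moduli for principal bundles. In {\it Algebraic
Geometry (Copenhagen 1978)}, Lecture Notes in Math. 732, Springer (1979).

[Ra-Ri] Rapoport, M. and Richartz, M. : On the classification and
specialization of $F$-isocrystals with additional structure.
Compositio Math. 103 (1996), 153-181.

[Sch] Schieder, S. : The Harder-Narasimhan stratification of the moduli stack
of $G$-bundles via Drinfeld's compactifications.
Selecta Math. 21 (2015), 763-831. arXiv:1212.6814.

[Sh] Shatz, S. S. : The decomposition and specialization of algebraic families
of vector bundles. Compositio Math. 35 (1977), 163-187.

\end{document}
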